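# Celestial Mellin Amplitudes to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacifico, Pergola and Sleight introduced Mellin amplitudes for time-ordered correlators extrapolated to the celestial sphere, and computed them for diagrams with at most two internal points. We treat scalar diagrams with any number of legs and loops. We prove that their celestial Mellin amplitudes are meromorphic, with poles fixed by the facets of an explicit polyhedron. For trees with massive internal lines we list the poles in closed form. From five points on they include poles in sums of Mandelstam invariants, which tree-level Witten diagrams do not have. Finally, for massless legs and massive internal lines, we show at every loop order that a multiple residue of the celestial Mellin amplitude is the Mellin transform of a momentum-space form factor. This gives an exact formula for recovering the scattering amplitude.

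## 1 Introduction

The Lorentz group of $(d+2)$-dimensional Minkowski space is the conformal group of the $d$-sphere of null directions. Celestial holography uses this fact to describe bulk physics by conformal correlators. One may obtain these by writing the S-matrix in a conformal basis [1]. Alternatively, following Sleight and Taronna [2], one may extrapolate off-shell time-ordered correlators to null rays $Q_i$:

$$
\langle O_1(Q_1)\cdots O_n(Q_n)\rangle=\prod_i\lim_{\hat Y_i\to Q_i}\int_0^\infty\frac{dR_i}{R_i}R_i^{\Delta_i}\,\langle\phi_1(R_1\hat Y_1)\cdots\phi_n(R_n\hat Y_n)\rangle . \tag{1.1}
$$

Pacifico, Pergola and Sleight [3] studied these *celestial correlators* in Mack's representation [4],

$$
\langle O_1\cdots O_n\rangle=\int[d\delta]\,M(\delta_{ij})\prod_{i<j}\Gamma(\delta_{ij})(-2Q_i\cdot Q_j+i\epsilon)^{-\delta_{ij}},\qquad \sum_{j\ne i}\delta_{ij}=\Delta_i . \tag{1.2}
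$$

They computed $M$ for contact diagrams, for the four-point exchange and for corrections to the exchanged propagator. In each case it is meromorphic, as in AdS [5]. For massless legs the exchange has poles in $s_{12}=\Delta_1+\Delta_2-2\delta_{12}$ at

$$
s_{12}=\Delta_1+\Delta_2+2-d+2r,\qquad s_{12}=\Delta_3+\Delta_4+2-d+2r . \tag{1.3}
$$

Here and below, $r=0,1,2,\dots$.

Later work derived these poles from conformal partial waves [6] and extended the exchange to arbitrary spin [7]. Contact and exchange correlators have also been related to celestial amplitudes through mass-shell discontinuities [8]. The explicit results in these works again have at most two internal points. At all orders, celestial correlators can be rewritten in terms of Euclidean AdS diagrams [9], and [6] uses this to argue that spectral densities are meromorphic. That rewriting does not by itself locate the poles of a general diagram.

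In this work we consider diagrams of arbitrary topology, with non-derivative scalar couplings. There are three results.

- **Meromorphicity.** At any multiplicity and loop order, $M$ is jointly meromorphic in the Mellin variables and scaling dimensions. Its poles lie in finitely many families of hyperplanes, computed from spanning forests of the diagram.
- **Tree diagrams.** The poles in the Mandelstam invariants are labelled by connected subtrees, whereas in AdS they are labelled by single lines [10].
- **Scattering amplitudes.** For massless legs and massive internal lines, the on-shell amplitude is recovered exactly from a residue of $M$.

For the second result, let $s_b$ be the sum of the $\delta_{ij}$ over the pairs of legs separated by a line $b$.

> *Poles of a tree with massless legs and massive internal lines.* Let $W$ be a connected set of vertices carrying a non-empty set $S$ of legs, and let $\partial W$ be the internal lines leaving it. Apart from poles in the $\Delta_i$ alone, all poles lie at
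> $$\sum_{b\in\partial W}s_b=\sum_{i\in S}\Delta_i-d(|S|-1)+2|W|+2r . \tag{1.4}$$
> Whenever $\partial W$ is non-empty, the pole with $r=0$ is present.

At four points this gives (1.3). At five points it includes a pole at $s_{12}+s_{45}=\Delta_3+2$.

For the third result, let $F(\sigma)$ be the momentum-space diagram with legs $2,\dots,n$ amputated and on shell, as a function of $\sigma_{jk}=2p_j\cdot p_k$.

> *Reduction formula at any loop order.*
> $$\lim_{\Delta_2,\dots,\Delta_n\to\frac d2}\ \prod_{j=2}^n\Big(\frac d2-\Delta_j\Big)\,M=\frac1{\big(4\pi^{\frac{d+2}2}\big)^{n-1}}\int_0^\infty\prod_{2\le j<k}\frac{d\sigma_{jk}}{\sigma_{jk}}\frac{(\sigma_{jk}/4)^{\delta_{jk}}}{\Gamma(\delta_{jk})}\;F(\sigma). \tag{1.5}$$

The hypotheses are given in section 3. Unlike the flat-space formula for AdS Mellin amplitudes [5], this involves no limit of large Mellin variables. That large-distance limits of correlators contain the S-matrix is familiar, see e.g. [11]. The closest analogue of (1.5) known to us is the form factor extracted from CFT four-point functions in [12].

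The tools are standard: analytic regularisation [13], the matrix-tree theorem [14], Euler–Mellin integrals [15], geometric sector decomposition [16], and Kruskal's algorithm as used in [17]. Euler–Mellin methods were applied to de Sitter diagrams in [18], and conformal structures in massless position-space diagrams were studied in [19].

Section 2 derives the general amplitude, proves meromorphicity and treats trees. Section 3 proves (1.5) and uses it to show that the poles (1.4) are present. Appendix A contains the facts about integrals that we need, and appendix B removes the regulators from (1.5).

## 2 Mellin amplitudes for general diagrams

**Notation.** Set $D=d+2$. A diagram $\mathcal G$ has a connected graph of internal vertices $v$, each at least trivalent and with coupling $g_v\neq0$. It has $n\ge3$ legs, and leg $i$ joins the vertex $v_i$ to the point $Y_i$. A *line* is an internal line or a leg. Symmetry factors are omitted.

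Identifying all the $Y_i$ to a single root gives a graph $\hat{\mathcal G}$. We exclude tadpoles, meaning that $\hat{\mathcal G}$ has no self-loop and no cut vertex. We also assume that at least one line is massive. Otherwise an overall scale factors out as a delta function, as in [3].

We use Euclidean Feynman rules. The time-ordered correlator is the boundary value $x_{ij}\to x_{ij}+i\epsilon$ of the result, where $x_{ij}=(Y_i-Y_j)^2$. The propagator of a line $e$ at squared distance $x$ is

$$
\frac1{4\pi^{D/2}}\int_0^\infty\frac{dt_e}{t_e}\,t_e^{\nu_e}\,e^{-t_ex-m_e^2/4t_e},\qquad \nu_e=\frac d2 . \tag{2.1}
$$

We let the $\nu_e$ vary as analytic regulators. Some continuation is already implicit in [3]. For instance, the massless four-point contact diagram requires both $\operatorname{Re}\Delta_i<d/2$ and $\sum_i\Delta_i=3d-2$, which are incompatible for $d\ge2$.

The integrals over internal points are Gaussian (appendix A.1) and give

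$$
\mathcal A_{\mathcal G}(x)=\mathcal N\int\prod_e\frac{dt_e}{t_e}t_e^{\nu_e}e^{-m_e^2/4t_e}\;\Phi^{-D/2}\exp\Big(-\sum_{i<j}c_{ij}x_{ij}\Big),\qquad c_{ij}=\frac{\Phi_{ij}}{\Phi}, \tag{2.2}
$$

with $\mathcal N=\prod_v(-g_v\pi^{D/2})\prod_e(4\pi^{D/2})^{-1}$. Here $\Phi$ is the sum of $\prod_{e\in T}t_e$ over spanning trees $T$ of $\hat{\mathcal G}$. The polynomial $\Phi_{ij}$ is the same sum over spanning forests of $\mathcal G$ with $n-1$ components, one containing $Y_i$ and $Y_j$ and each other containing exactly one external point.

Inserting $e^{-z}=\int\frac{d\delta}{2\pi i}\Gamma(\delta)z^{-\delta}$ for each pair gives

$$
\mathcal A_{\mathcal G}(x)=\int\prod_{i<j}\frac{d\delta_{ij}}{2\pi i}\Gamma(\delta_{ij})x_{ij}^{-\delta_{ij}}\,M_{\mathcal G}(\delta), \tag{2.3}
$$

$$
M_{\mathcal G}(\delta)=\mathcal N\int\prod_e\frac{dt_e}{t_e}t_e^{\nu_e}e^{-m_e^2/4t_e}\;\Phi^{-D/2}\prod_{i<j}c_{ij}^{-\delta_{ij}} . \tag{2.4}
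$$

On the light cone $x_{ij}=-2R_iR_j\,Q_i\cdot Q_j$, so the radial integrals in (1.1) only impose $\Delta_i=\sum_{j\ne i}\delta_{ij}$ [3, 7]. Thus (2.4) is the celestial Mellin amplitude. We regard all the $\delta_{ij}$ as independent and $\Delta_i$ as shorthand for this sum.

### 2.1 Meromorphicity

Under the scaling $t_e\to\Lambda^{w_e}t_e$ with $\Lambda\to\infty$, define exponents by

$$
\Phi\sim\Lambda^{\rho(w)},\qquad \Phi_{ij}\sim\Lambda^{\rho_{ij}(w)},\qquad \ell_{ij}=\rho_{ij}-\rho .
$$

Thus $\rho$ and $\rho_{ij}$ are the largest $w$-weights of the trees and forests above. The integrand of (2.4) is exponentially small unless $w$ lies in the cone

$$
\mathcal C=\{w:\ w_e\ge0\text{ for every massive line}\}.
$$

For $w\in\mathcal C$ it scales as $\Lambda^{\Omega(w)}$, where

$$
\Omega(w)=\sum_e\nu_ew_e-\frac D2\rho(w)-\sum_{i<j}\ell_{ij}(w)\,\delta_{ij}. \tag{2.5}
$$

Write $\mathbf 1_\gamma$ for the indicator vector of a set $\gamma$ of lines. Let $P$ be the Minkowski sum of the Newton polytope of $\Phi\prod_{i<j}\Phi_{ij}$ and the half-lines $\mathbb R_{\le0}\mathbf 1_e$, one for each massive line.

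> *Meromorphicity to all orders.* For a non-empty open set of $\nu$, the integrals (2.3) and (2.4) converge absolutely on straight contours. The amplitude $M_{\mathcal G}$ continues meromorphically to all $(\delta,\nu,d)$, with poles only at
> $$\Omega(w)=r,\qquad w\text{ a primitive outer facet normal of }P. \tag{2.6}$$
> If (2.2) converges at $\nu_e=d/2$ for $x_{ij}>0$, the regulators can be removed, and the result is meromorphic in the $\delta_{ij}$.

To prove this, note first that any two lines of $\hat{\mathcal G}$ lie on a common cycle. They can therefore be exchanged in some spanning tree. It follows that all spanning trees have the same $w$-weight only if $w$ is constant.

Divide the space of $w$ into the maximal cones on which $\rho$ and all the $\rho_{ij}$ are linear and each massive $w_e$ has a fixed sign. A straight line contained in such a cone would have $w$ constant and zero on a massive line, so the cones are pointed. Their rays in $\mathcal C$ are the facet normals of $P$. Triangulate the cones without adding rays. Appendix A.2 then gives the continuation and the poles (2.6). It also shows that (2.4) converges absolutely when $\operatorname{Re}\Omega<0$ on these rays.

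To find such parameters, let $f_e$ be the fraction of spanning trees containing $e$. Take $\delta=0$, with $\nu_e=\frac D2f_e$ on massless lines and $\nu_e=\frac D2f_e-1$ on massive ones. Then

$$
\Omega(w)=\frac D2\big(f\cdot w-\rho(w)\big)-\sum_{e\ \rm massive}w_e .
$$

Both terms are non-positive on $\mathcal C$, and they vanish together only at $w=0$. The finitely many strict inequalities persist for nearby $\nu$ and small $\operatorname{Re}\delta_{ij}>0$. There $M_{\mathcal G}$ is bounded on vertical contours, and Fubini's theorem justifies (2.3).

Finally, a pole can obstruct the limit $\nu_e\to d/2$ at generic $\delta$ only if all $\ell_{ij}(w)=0$. Along such a ray the $c_{ij}$ have finite limits, so the integrand of (2.2) also scales as $\Lambda^{\Omega(w)}$. Convergence of (2.2) then forces $\Omega(w)<0$, and there is no pole. This completes the proof.

For any loop diagram, (2.6) reduces the possible pole positions to a finite combinatorial computation. We do not have a closed list of facets for all loop diagrams. For trees we can give one.

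### 2.2 Tree diagrams

Let $\mathcal G$ be a tree with massive internal lines and legs of any mass. For a connected set $\gamma$ of lines, let $W$ be its internal vertices and $S$ its legs. Let $\partial\gamma$ be the other lines that touch $W$. For a leg $j$, the invariant $s_j$ is simply $\Delta_j$.

> *Poles of a general tree.* Every pole of $M_{\mathcal G}$ belongs to one of the following families.
>
> (a) For connected $\gamma$ with $S\ne\emptyset$ and no massless leg in $\partial\gamma$,
> $$\sum_{b\in\partial\gamma}s_b=\sum_{i\in S}\Delta_i-d(|S|-1)+2|W|+2r. \tag{2.7}$$
> (b) For a massless leg, $\Delta_j=\frac d2+r$.
>
> (c) If all legs are massless, $\sum_i\Delta_i=(n-1)d-2+2r$.

When all legs are massless, $\gamma$ in (a) is determined by $W$, and we obtain (1.4).

Say that $w$ *splits* if it is a sum of vectors in $\mathcal C$, not all proportional, on which $\rho$ and every $\rho_{ij}$ are additive. The face of $P$ that maximises $w$ then maximises each summand, so it is not a facet. We eliminate the vectors that split.

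**Reduction to sets of lines.** Let $P_{ij}$ be the unique path from $Y_i$ to $Y_j$. The forests in $\Phi_{ij}$ consist of $P_{ij}$ together with a spanning tree of $\hat{\mathcal G}/P_{ij}$.

Any $w\in\mathcal C$ is a positive combination of its layers $\mathbf 1_{\{w\ge a\}}$ with $a>0$ and $-\mathbf 1_{\{w\le a\}}$ with $a<0$. These lie in $\mathcal C$. Kruskal's algorithm finds a maximal spanning tree using only the ordering of the weights, so the tree it finds for $w$ is maximal for every layer. Hence $\rho$ and $\rho_{ij}$ are additive over layers. A facet normal is therefore either $\mathbf 1_\gamma$, or $-\mathbf 1_\gamma$ with $\gamma$ a set of massless legs.

**Positive vectors.** The exponent $\rho(\mathbf 1_\gamma)$ is the rank of $\gamma$ in $\hat{\mathcal G}$, that is, the size of a maximal forest in $\gamma$. Likewise $\rho_{ij}(\mathbf 1_\gamma)$ is $|\gamma\cap P_{ij}|$ plus the rank of $\gamma\setminus P_{ij}$ in $\hat{\mathcal G}/P_{ij}$. In either graph, distinct components of $\gamma\subset\mathcal G$ share at most the root, so their ranks add. Thus $\gamma$ must be connected.

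If $S$ is empty, then $\rho=\rho_{ij}=|\gamma|$. At $\nu_e=d/2$ this gives $\Omega=-|\gamma|$, and there is no pole.

Otherwise $\rho=|W|$ and $|\gamma|=|W|+|S|-1$. Write $[\,\cdot\,]$ for 1 if a statement holds and 0 if not. If $P_{ij}$ contains $q\ge1$ vertices of $W$, it has $q-1+[i\in S]+[j\in S]$ lines in $\gamma$, and the remaining rank is $|W|-q$. If $q=0$, then $\rho_{ij}=\rho$. Therefore

$$
\ell_{ij}(\mathbf 1_\gamma)=[i\in S]+[j\in S]-[P_{ij}\text{ meets }W]. \tag{2.8}
$$

A path that meets $W$ leaves it through exactly two lines of $S\cup\partial\gamma$. The sum of $\delta_{ij}$ over such paths is thus $\frac12(\sum_{i\in S}\Delta_i+\sum_{b\in\partial\gamma}s_b)$. Inserting this in (2.5) gives

$$
\Omega(\mathbf 1_\gamma)=\frac d2(|S|-1)-|W|+\frac12\Big(\sum_{b\in\partial\gamma}s_b-\sum_{i\in S}\Delta_i\Big), \tag{2.9}
$$

and $\Omega=r$ is (2.7).

Now suppose that a massless leg $j$ lies in $\partial\gamma$. Its two ends are already connected through $\gamma$ in $\hat{\mathcal G}$, so a maximal tree never needs it. Replacing $\mathbf 1_\gamma$ by $\mathbf 1_\gamma\pm\mathbf 1_j$ leaves $\rho$ unchanged and changes $\rho_{kl}$ by $\pm[j\in\{k,l\}]$. Both vectors lie in $\mathcal C$, so their average $\mathbf 1_\gamma$ splits. This leaves family (a).

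**Negative vectors.** If $\gamma$ is a proper subset of the legs, then $\rho(-\mathbf 1_\gamma)=0$ and $\ell_{ij}=-[i\in\gamma]-[j\in\gamma]$. The vector splits unless $\gamma$ is a single leg $j$. In that case $\Omega=\Delta_j-d/2$, which is (b).

If $\gamma$ consists of all the legs, then $\rho=\ell_{ij}=-1$ and $\Omega=\frac12(\sum_i\Delta_i+D-nd)$, which is (c). This completes the proof.

### 2.3 Four and five points

**Exchange diagram.** For massless legs, the two single-vertex sets give (1.3). The full vertex set gives $\sum_i\Delta_i=3d-4-2r$. Together with (b) and (c), these are exactly the poles of the result of [3].

For massive legs, the poles in $s_{12}$ associated with the first vertex are restricted to

$$
s_{12}=\Delta_1+\Delta_2+2-d+2r,\qquad s_{12}=2\pm(\Delta_1-\Delta_2)+2r .
$$

Appendix B of [3] lists a further family, $s_{12}=d+2-\Delta_1-\Delta_2+2r$, which our result excludes. Indeed, in the Mellin–Barnes integral given there, the poles responsible for it are cancelled by the factor $1/\Gamma\big(z+\frac12(d+2-\Delta_1-\Delta_2-s_{12})\big)$.

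**Five-point tree.** Take a chain of three cubic vertices carrying the massless legs $(12)$, $(3)$ and $(45)$, with internal masses $m_L$ and $m_R$. The poles in the Mandelstam invariants lie at

$$
s_{12}=\Delta_1+\Delta_2+2-d+2r,\qquad s_{12}=\Delta_3+\Delta_4+\Delta_5+4-2d+2r,
$$

at their images under $(12)\leftrightarrow(45)$, and at

$$
s_{12}+s_{45}=\Delta_3+2+2r. \tag{2.10}
$$

The last family comes from $t_3\to\infty$, and its leading residue follows from appendix A.2. Put $\Phi_L=t_1+t_2+t_L$ and $\kappa_i=t_it_L/\Phi_L$ for $i=1,2$. Define $\Phi_R$ and $\kappa_a$ for $a=4,5$ in the same way. Then

$$
\Phi\to t_3\Phi_L\Phi_R,\quad c_{12}\to\frac{t_1t_2}{\Phi_L},\quad c_{45}\to\frac{t_4t_5}{\Phi_R},\quad c_{i3}\to\kappa_i,\quad c_{3a}\to\kappa_a,\quad c_{ia}\to\frac{\kappa_i\kappa_a}{t_3}.
$$

The integral factorises into two contact diagrams. The $t_3$ integral gives $-1/\Omega$, and the middle vertex with its leg contributes $-g_3/4$ to $\mathcal N$. Hence

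$$
M\simeq\frac{g_3}2\,\frac{M_3^{(m_L)}(\Delta_1,\Delta_2,s_{12})\;M_3^{(m_R)}(\Delta_4,\Delta_5,s_{45})}{s_{12}+s_{45}-\Delta_3-2}. \tag{2.11}
$$

Here $M_3^{(m)}$ is the known contact amplitude with one massive leg [6, 7]:

$$
M_3^{(m)}(\Delta_1,\Delta_2,s)=-\frac{g\,\pi^{D/2}}{(4\pi^{D/2})^3}\Big(\frac m2\Big)^{-2y}\Gamma(y)\,\frac{\Gamma(\frac d2-\Delta_1)\Gamma(\frac d2-\Delta_2)\Gamma\big(\frac{\Delta_1+\Delta_2+2-d-s}2\big)}{\Gamma\big(\frac{D-\Delta_1-\Delta_2-s}2\big)},
$$

with $y=\frac12(\Delta_1+\Delta_2+s)+1-d$.

The residue in (2.11) is non-zero. The position of this pole in $s_{12}$ moves with the independent variable $s_{45}$, so it does not sit at a fixed twist in either channel. The similarity with AdS pole structure seen at four points therefore fails at five, already at tree level.

## 3 Scattering amplitudes from celestial Mellin amplitudes

Let $\mathcal G$ have $L$ loops, massive internal lines and massless legs $2,\dots,n$. Leg 1 has mass $m_1\ge0$. In this section $j,k$ run over $2,\dots,n$.

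With $p_j^2=0$, the amputated momentum-space diagram has the standard parametric form

$$
A(\sigma)=\int d\mu\;e^{-\sum_{j<k}h_{jk}\sigma_{jk}},\qquad d\mu=\prod_v(-g_v)\,\frac{\prod_{e\ \rm internal}d\alpha_e\,e^{-m_e^2\alpha_e}}{\big((4\pi)^L\,\mathcal U(\alpha)\big)^{D/2}} . \tag{3.1}
$$

Here $\mathcal U$ is the first Symanzik polynomial. The quantity $h_{jk}\ge0$ is the Green function between $v_j$ and $v_k$ of the internal graph, with resistances $\alpha_e$ and grounded at $v_1$. It is positive exactly when $v_j$ and $v_k$ are joined by a path avoiding $v_1$. We assume this holds for some pair $j\neq k$, which just says that $A$ is not constant. The form factor is

$$
F(\sigma)=\frac{A(\sigma)}{m_1^2+\sum_{j<k}\sigma_{jk}} . \tag{3.2}
$$

On the locus $\Delta_j=d/2$ the $\delta_{jk}$ are free variables, with $\delta_{1j}=\frac d2-\sum_{k\ne j}\delta_{jk}$. Denote the left side of (1.5) by $\mathcal R(\delta_{jk})$.

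> *Reduction formula.* Equation (1.5) is an identity of meromorphic functions of the $\delta_{jk}$ in each of the following cases:
>
> (i) for every such diagram in dimensional regularisation, with the residue taken at $d\notin\mathbb Q$;
>
> (ii) at any fixed $d$, for every tree;
>
> (iii) at fixed $d$, for every ultraviolet-finite diagram with $(n-2)d\le4$.

Case (iii) includes four-point functions in four dimensions at any loop order. Outside (ii) and (iii), we do not claim that the residue commutes with the limit to integer $d$.

### 3.1 The multiple residue

We first keep the regulators. Let $\mathcal C_0$ be the cone spanned by $-\mathbf 1_2,\dots,-\mathbf 1_n$. On it $\rho=0$ and all the $\ell$'s are linear, and $\Omega(-\mathbf 1_j)=\Delta_j-\nu_j$.

Suppose that $\Omega(w)$ is constant on the locus $\nu_j=\Delta_j$, with $d$ and the other $\nu_e$ free. Then $w$ is supported on the legs $2,\dots,n$ and $\rho(w)=0$, so $w\in\mathcal C_0$. By appendix A.2, the multiple residue is therefore obtained by keeping the leading term as the $t_j\to0$ and dropping their integrals.

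Put $\alpha_e=1/4t_e$ for the internal lines and for leg 1. Let $T(t)$ be the spanning-tree polynomial of the internal graph. At $t_j=0$ the matrix $K$ of appendix A.1 is the internal Laplacian with $t_1$ added at $v_1$. Its determinant is $t_1T$, and its inverse is $1/t_1$ plus the Green function grounded at $v_1$. Hence

$$
\Phi\to t_1T,\qquad c_{1j}\to t_j,\qquad c_{jk}\to4t_jt_k(\alpha_1+h_{jk}).
$$

The factors of $t_j$ combine to $t_j^{\nu_j-\Delta_j}$, which produce the poles.

Appendix B shows that in cases (i)–(iii) the regulators can now be removed. The measure of each remaining line becomes $d\alpha_e\,(t_e/\pi)^{D/2}e^{-m_e^2\alpha_e}$. Using $T/\prod_{e\ \rm internal}t_e=4^L\mathcal U$, we obtain

$$
\mathcal R=\frac1{(4\pi^{D/2})^{n-1}}\int d\mu\int_0^\infty d\alpha_1\,e^{-m_1^2\alpha_1}\prod_{j<k}\big[4(\alpha_1+h_{jk})\big]^{-\delta_{jk}} . \tag{3.3}
$$

This integral has a non-empty domain of convergence whenever $d\mu$ is finite. To see this, choose a pair with $h_{jk}>0$ and set $\delta_{jk}=1+\eta$. Let the other variables be positive with sum $\eta'$. The $\alpha_1$ integral is then bounded by a constant times $h_{jk}^{-\eta-\eta'}$. Since $h_{jk}$ is a ratio of polynomials with positive coefficients, the strict power-counting inequalities for $d\mu$ persist for small $\eta,\eta'>0$. For an ultraviolet-divergent diagram, $d\mu$ is finite for $\operatorname{Re}D<2$, and we continue from there.

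On the other hand, (3.1) and (3.2) give

$$
F(\sigma)=\int d\mu\int_0^\infty d\alpha_1\,e^{-m_1^2\alpha_1}\,e^{-\sum_{j<k}(\alpha_1+h_{jk})\sigma_{jk}} .
$$

The integrand has a fixed sign, so the $\sigma$ integrals in (1.5) may be done first. They reproduce (3.3), which proves (1.5).

In the domain of convergence $\mathcal R$ is bounded on vertical lines. Mellin inversion then gives, for $\sigma_{jk}>0$,

$$
A(\sigma)=(4\pi^{D/2})^{n-1}\Big(m_1^2+\sum_{j<k}\sigma_{jk}\Big)\int\prod_{j<k}\frac{d\delta_{jk}}{2\pi i}\,\Gamma(\delta_{jk})\Big(\frac{\sigma_{jk}}4\Big)^{-\delta_{jk}}\,\mathcal R(\delta). \tag{3.4}
$$

The scattering amplitude is the analytic continuation of $A$ to $\sum_{j<k}\sigma_{jk}=-m_1^2$. Planarity plays no role in the argument.

### 3.2 Exchange and triangle diagrams

Take four massless legs, with legs 1 and 2 at the same vertex, so that $h_{23}=h_{24}=0$. Put $\bar\delta=\delta_{23}+\delta_{24}+\delta_{34}$. The $\alpha_1$ integral in (3.3) gives

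$$
\mathcal R=\frac{4^{-\bar\delta}}{(4\pi^{D/2})^3}\,\frac{\Gamma(1-\delta_{23}-\delta_{24})\,\Gamma(\bar\delta-1)}{\Gamma(\delta_{34})}\int d\mu\;h_{34}^{1-\bar\delta}. \tag{3.5}
$$

**Exchange.** Here $h_{34}=\alpha$, and the last integral is $g_{12}g_{34}\,m^{2\bar\delta-4}\Gamma(2-\bar\delta)$. We can check this against the result of [3], which can be written as

$$
M=\frac{g_{12}g_{34}}{16(4\pi^{D/2})^3}\prod_i\Gamma\big(\tfrac d2-\Delta_i\big)\Big(\frac m2\Big)^{-2\xi}\Gamma(\xi)\,\frac{\Gamma(a_{12})\Gamma(a_{34})}{\Gamma(b_{12})\Gamma(b_{34})}\;{}_3F_2\!\left(\begin{matrix}a_{12},a_{34},-\beta/2\\ b_{12},b_{34}\end{matrix};1\right).
$$

The parameters are $\beta=\sum_i\Delta_i-D$, $\xi=\frac12(\sum_i\Delta_i+4-3d)$, $a_{ij}=\delta_{ij}+1-\frac d2$ and $b_{ij}=\delta_{ij}-\frac\beta2$.

At $\Delta_2=\Delta_3=\Delta_4=d/2$ we have $a_{34}=b_{12}$, $a_{12}=1-\delta_{23}-\delta_{24}$ and $\xi=2-\bar\delta$. The series reduces to a ${}_2F_1$, which Gauss's theorem sums to

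$$
\frac{\Gamma(b_{34})\,\Gamma(\bar\delta-1)}{\Gamma(\frac d2-\Delta_1)\,\Gamma(\delta_{34})}.
$$

The residue agrees with (3.5), including its normalisation.

**One-loop triangle.** Let legs 3 and 4 attach to the other two vertices of a triangle whose lines have mass $m$. Then $h_{34}=\alpha\alpha'/\mathcal U$, where $\alpha,\alpha'$ belong to the internal lines at $v_1$. A Dirichlet integral gives

$$
\int d\mu\;h_{34}^{1-\bar\delta}=-\frac{g_{12}g_3g_4}{(4\pi)^{D/2}}\;m^{2\bar\delta+d-6}\;\frac{\Gamma(2-\bar\delta)^2\,\Gamma(3-\bar\delta-\frac d2)}{\Gamma(5-2\bar\delta)} .
$$

### 3.3 The tree-level poles are present

Let $\mathcal G$ be a tree with massless legs and massive internal lines. Let $W$ be a proper connected set of vertices carrying at least one leg, which we label 1. We show that (1.4) with $r=0$ is a pole.

Let $H_v$ be $\alpha_1$ plus the sum of the $\alpha_e$ on the path from $v_1$ to $v$. Let $\delta_v$ be the sum of the $\delta_{jk}$ over pairs whose paths to $v_1$ first meet at $v$. Every vertex is at least trivalent, so the $\delta_v$ are independent variables. Write $\delta_W=\sum_{v\in W}\delta_v$, and $\bar\delta$ for the sum over all vertices. Up to a non-vanishing factor, (3.3) is

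$$
\int d\alpha_1\prod_ed\alpha_e\,e^{-m_e^2\alpha_e}\prod_vH_v^{-\delta_v}. \tag{3.6}
$$

Ordering the $\alpha$'s shows that, for real $\delta$, this converges exactly when

$$
\bar\delta>1,\qquad \delta_{W'}<|W'|\quad\text{for every connected }W'\ni v_1 .
$$

The first condition comes from $\alpha_1\to\infty$. The second comes from scaling to zero the $|W'|$ parameters that enter the $H_v$ with $v\in W'$.

Take $\delta_{v_1}=2-|W|$, with $\delta_v=2$ on the rest of $W$ and $\delta_v=1-\varepsilon$ outside it. For small $\varepsilon>0$ we have $\bar\delta>1$, and

$$
\delta_{W'}-|W'|=|W'\cap W|-|W|-\varepsilon\,|W'\setminus W| .
$$

This is negative except for $W'=W$, where it vanishes. So $\delta_W=|W|$ is a facet of the domain of convergence. The integrand is positive, so (3.6) is unbounded as this facet is approached, and $\mathcal R$ has a pole there.

This pole must be the restriction of a pole of $M$. On the locus $\Delta_j=d/2$, equations (2.5) and (2.8) give $\Omega=\delta_{W'}-|W'|$ for the family labelled by $W'\ni v_1$. If $v_1\notin W'$, then $\Omega$ does not involve the variables in $\delta_{v_1}$. The poles in $\Delta_1$ and in $\sum_i\Delta_i$ depend only on $\bar\delta$. The only candidate is therefore (1.4) for $W$ with $r=0$, which proves the claim.

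## A Integrals

### A.1 Integrals over internal points

Let $K$ be the Laplacian of the internal graph with weights $t_e$, with $t_i$ added to the diagonal entry at $v_i$ for each leg. It is positive definite with non-positive off-diagonal entries. Hence $K$ and its principal submatrices have entrywise non-negative inverses. Write $K^{-1}_{ij}$ for $(K^{-1})_{v_iv_j}$.

Applying $K$ to the constant vector gives $\sum_jK^{-1}_{ij}t_j=1$. The Gaussian integral gives $(\det K)^{-D/2}$, a factor $\pi^{D/2}$ per vertex, and the exponential of

$$
-\sum_it_iY_i^2+\sum_{i,j}t_it_jK^{-1}_{ij}\,Y_i\cdot Y_j=-\sum_{i<j}c_{ij}x_{ij},\qquad c_{ij}=t_it_jK^{-1}_{ij}.
$$

The all-minors matrix-tree theorem [14] gives $\det K=\Phi$ and $c_{ij}\det K=\Phi_{ij}$. This proves (2.2).

We need two further facts. First, $K^{-1}_{jk}-K^{-1}_{ji}K^{-1}_{ik}/K^{-1}_{ii}$ is either zero or an entry of the inverse of $K$ with $v_i$ deleted, so it is non-negative. Since $K^{-1}_{ij}t_j\le1$, it follows for distinct $i,j,k$ that $c_{ij}\le t_i$ and $c_{ij}c_{ik}\le t_ic_{jk}$. Thus

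$$
\ell_{ij}\le w_i,\qquad \ell_{ij}+\ell_{ik}-\ell_{jk}\le w_i . \tag{A.1}
$$

Second, the Laplacian with weights $c_{ij}$ is the Schur complement of $K$ in the Laplacian of $\mathcal G$. Kirchhoff's theorem therefore gives

$$
\Phi\;\tau(c)=T\prod_{i=1}^nt_i , \tag{A.2}
$$

where $\tau(c)$ is the spanning-tree polynomial of the complete graph on the $n$ external points.

### A.2 Integrals over Schwinger parameters

We use the sector method of [15, 16], keeping track of the mass exponentials. Call a complete rational simplicial fan *adapted* if, on each cone, $\rho$ and the $\rho_{ij}$ are linear and each massive $w_e$ has a fixed sign.

On a maximal cone with primitive generators $w^a$, substitute $t_e=\prod_az_a^{-w^a_e}$ with $0<z_a\le1$. Each of $\Phi$ and $\Phi_{ij}$ becomes a monomial times a polynomial in $z$ with positive coefficients and non-zero constant term. Each mass exponential becomes $\exp(-\frac14m^2z^{p})$ or $\exp(-\frac14m^2z^{-p})$ for a multi-index $p\ge0$. The sector thus contributes

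$$
|\det(w^a_e)|\int_0^1\prod_adz_a\,z_a^{-\Omega(w^a)-1}\;f(z). \tag{A.3}
$$

The function $f$ is smooth on the closed cube and entire in $(\delta,\nu,d)$. It vanishes to infinite order at $z_a=0$ if $w^a\notin\mathcal C$.

Hence (A.3) converges if $\operatorname{Re}\Omega(w^a)<0$ for all $w^a\in\mathcal C$. Taylor expansion in each $z_a$ continues it meromorphically, with at most simple poles in each $\Omega(w^a)$, $w^a\in\mathcal C$, at the non-negative integers.

The sum over sectors does not depend on the fan. Each sector converges for suitable $\nu$, where subdividing it merely splits the integral, and any two adapted fans have a common adapted refinement.

**Residues.** Suppose that $\rho$ and the $\rho_{ij}$ are linear on a cone in $\mathcal C$ spanned by independent vectors $w^1,\dots,w^q$ of the form $\pm\mathbf 1_e$. Refining the fan of section 2.1 by the coordinate orthants before triangulating makes this a cone of an adapted fan.

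Suppose also that no other ray in $\mathcal C$ has $\Omega$ identically equal to a non-negative integer on the locus $\Omega(w^1)=\dots=\Omega(w^q)=0$. Then $\prod_{a\le q}(-\Omega(w^a))\,M$ is holomorphic at generic points of the locus. Only the sectors containing all $q$ rays contribute there, with $z_1=\dots=z_q=0$. These sectors tile the space of the remaining $t_e$. The residue is therefore the continued integral of the leading term of the integrand.

## B Removing the regulators

We must show that $\prod_{j\ge2}(\nu_j-\Delta_j)\,M$ is holomorphic at a generic point of the physical locus $\nu_e=d/2$, $\Delta_j=d/2$. It suffices to exclude rays $w\in\mathcal C\setminus\mathcal C_0$ of an adapted fan on which $\Omega(w)$ is identically a non-negative integer there.

Put $\lambda_1=0$ and $\lambda_j=\ell_{1j}(w)$. On the physical locus,

$$
\Omega(w)=\frac d2\Big(\sum_ew_e-\rho-\sum_j\lambda_j\Big)-\rho-\sum_{2\le j<k}(\ell_{jk}-\lambda_j-\lambda_k)\,\delta_{jk}. \tag{B.1}
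$$

This is constant only if

$$
\ell_{ij}=\lambda_i+\lambda_j\quad\text{for all }i\ne j, \tag{B.2}
$$

which we now assume. Let $u\ge0$ be the largest $w$-weight of a spanning tree of the internal graph. It vanishes only if $w_e=0$ on every internal line.

**(i) Dimensional regularisation.** If $d\notin\mathbb Q$, then (B.1) can be a non-negative integer only if $\rho\le0$. An internal spanning tree together with any one leg spans $\hat{\mathcal G}$, so $\rho\ge u+w_i$ for every $i$. By (A.1) and (B.2), $w_1\ge0$. It follows that $u=w_1=0$ and $w_j\le0$, so $w\in\mathcal C_0$.

**(ii) Trees.** We use the fan without added rays, and check that (B.2) fails for each family in section 2.2. For family (a), choose $j,k$ whose paths to $v_1$ first meet at the vertex of $W$ nearest to $v_1$. Then (2.8) gives $\ell_{jk}-\lambda_j-\lambda_k=1-2[1\in S]\ne0$. The same combination equals 2 for $-\mathbf 1_1$, and 1 for family (c).

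**(iii) Finite diagrams with $(n-2)d\le4$.** Let $\lambda=\max_i\lambda_i\ge0$, attained at a leg $*$. The first inequality in (A.1) for $i\ne *$, and the second for $i=*$, give $w_i\ge\lambda_i+\lambda$ for all $i$.

By (B.2), the star centred at $*$ is a heaviest tree in $\tau(c)$. So (A.2) gives

$$
\rho=u+\sum_iw_i-\sum_i\lambda_i-(n-2)\lambda .
$$

Substituting into (B.1),

$$
\Omega(w)=\Big(\frac d2\sum_{e\ \rm internal}w_e-\frac D2u\Big)-\sum_i(w_i-\lambda_i-\lambda)-\frac\lambda2\big(4-(n-2)d\big). \tag{B.3}
$$

The first bracket is the scaling exponent of $d\mu$. By ultraviolet finiteness it is negative unless all internal $w_e$ vanish. The other two terms are non-positive. Thus $\Omega\ge0$ requires $w_e=0$ on internal lines and $w_i=\lambda_i+\lambda$ on legs. If $\lambda=0$, this says that $w\in\mathcal C_0$.

Suppose instead that $\lambda>0$. If $v_i\ne v_*$, the conductance $c_{i*}$ is at most the sum of the internal $t_e$ at $v_*$, which is bounded. Hence $w_i=\ell_{i*}\le0$ for all such legs. Since $\ell_{1*}=\lambda>0$, we have $v_1=v_*$. The matrix $K$ with $v_1$ deleted therefore has a finite positive-definite limit.

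Take $j,k$ joined by a path avoiding $v_1$. By appendix A.1, $K^{-1}_{jk}$ is at least the corresponding entry of the inverse of that matrix, so it is bounded below by a positive constant. Then

$$
\ell_{jk}\ge w_j+w_k=\lambda_j+\lambda_k+2\lambda ,
$$

which contradicts (B.2). This completes the proof.
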